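\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\gamma}

\title[Standard identity and Capelli identities]{On the standard identity and\\ Capelli identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kemer, an associative algebra of characteristic zero that satisfies the standard identity of degree $N$ satisfies a Capelli identity. We show that the least order of this Capelli identity grows exactly quadratically in $N$. For $N\ge 3$, the standard identity implies the Capelli identities of all orders greater than $\frac25(N^2-N-1)$, while matrix algebras show that the order must exceed $\lfloor N/2\rfloor^2$. The proof passes to Grassmann coefficients, where the standard identity yields a nil identity for elements of mixed parity. We analyze this identity by means of an odd trace on the Sergeev algebra. The exact least order is not determined for $N\ge5$; our two bounds differ asymptotically by the factor $8/5$.
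\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

The two best known polynomial identities of the matrix algebra $M_n$ are given by the \emph{standard polynomial} and the \emph{Capelli polynomial},
\begin{align*}
\St_N(x_1,\ldots,x_N)&=\sum_{\pi\in S_N}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(N)}\,,\\
\Cp_m(x_1,\ldots,x_m;y_1,\ldots,y_{m-1})&=\sum_{\pi\in S_m}\sgn(\pi)\,x_{\pi(1)}y_1x_{\pi(2)}\cdots y_{m-1}x_{\pi(m)}\,.
\end{align*}
The identity $\St_{2n}=0$ is the Amitsur--Levitzki theorem~\cite{AL}, and $\Cp_{n^2+1}=0$ holds because $\dim M_n=n^2$. For a general algebra, a Capelli identity serves as a substitute for finite dimension: its order bounds the number of rows of the Young diagrams in the cocharacters (Regev~\cite{Regev}).

A Capelli identity obviously implies a standard identity. Kemer~\cite{Kemer} proved that in characteristic zero the converse is also true. This raises the question of \emph{which} Capelli identities follow from $\St_N=0$. Denote by $h(N)$ the greatest $m$ for which there is an associative algebra over a field of characteristic zero satisfying $\St_N=0$ but not $\Cp_m=0$. Matrices give $h(N)\ge\lfloor N/2\rfloor^2$. We know of no quadratic upper bound in the literature. In the present paper we prove that
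\begin{equation}\label{eq.intro}
\lfloor N/2\rfloor^2\ \le\ h(N)\ \le\ \tfrac25\,(N^2-N-1)\qquad\text{for all }N\ge3\,.
\end{equation}
This settles the order of growth in Kemer's theorem. It does not give the exact value of $h(N)$ for $N\ge5$.

Consequences of the standard identity have been studied from several directions. Chang~\cite{Chang} deduced from $\St_N=0$ the ``double Capelli identity'' of total degree $2N$, in which both the $x_i$ and the $y_i$ are alternated. Domokos~\cite{Domokos} extended this to identities attached to Eulerian graphs. Benanti and Drensky~\cite{BD} studied the consequences of degree close to $N$. Giambruno and Zaicev~\cite{GZ} showed that $\St_{2n}$ and $\Cp_{n^2+1}$ have asymptotically equal codimensions, which by itself does not say that either identity follows from the other.

Our argument has two parts. The first starts from Rosset's observation~\cite{Rosset} that $\St_N=0$ means $X^N=0$ for every \emph{odd} element $X$ with Grassmann coefficients. We show that it implies
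\begin{equation}\label{eq.intro2}
X(wX)^{N-1}=0
\end{equation}
for every element $w$, even, odd, or \emph{of mixed parity}. For odd $w$ this is essentially Chang's theorem. The mixed case carries more information, because each variable can be made commuting or anticommuting independently of all the others.

The second part uses this freedom. Razmyslov~\cite{Razmyslov} studied the identity $x^n=0$ by treating words as long cycles in the group algebra of the symmetric group; see also Formanek~\cite{Formanek} and the recent paper of Goel~\cite{Goel}. For~\eqref{eq.intro2}, the group algebra has to be replaced by the Sergeev algebra, whose representations are numbered by \emph{strict} partitions. The bridge is an odd trace that is supported on the long cycles. We find that only partitions with parts less than $N$ can occur, and this already gives $h(N)\le\binom N2$. An estimate of the eigenvalue of one central element then lowers the bound to~\eqref{eq.intro}.

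The paper is organized in the following way. In Section~\ref{sec.back}, we fix notation and state the facts that we quote. In Section~\ref{sec.odd}, we prove~\eqref{eq.intro2}, turn it into a linear system for a function on words, and solve that system in two small examples. In Section~\ref{sec.general}, we treat the system in general and prove the main theorem (Theorem~\ref{thm.main}). In Section~\ref{sec.disc}, we discuss the remaining gap and its relation to Kuzmin's conjecture.

\section{Background: Capelli identities and the Sergeev algebra}\label{sec.back}

\subsection{Basics}
Let $A$ be an associative algebra, not necessarily with a unit, over a field $K$ of characteristic zero. Let $A^+=K\oplus A$ be obtained by adjoining a unit. We say that $A$ satisfies the \emph{Capelli identity of order $m$} if $\Cp_m$ vanishes for all $x_i\in A$ and all $y_i\in A^+$. Thus any of the $y_i$ may be omitted. Expansion in the last factor shows that the identity of order $m$ implies that of order $m+1$. Likewise, $\St_N=0$ implies $\St_{N+1}=0$.

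\begin{example}[the classical lower bound]\label{ex.matr}
Let $n=\lfloor N/2\rfloor$. By the Amitsur--Levitzki theorem, $M_n(K)$ satisfies $\St_N=0$. Put $m=n^2$, list all matrix units as $x_k=E_{p_kq_k}$, $k=1,\ldots,m$, and take $y_k=E_{q_kp_{k+1}}$. In $E_{1p_1}\Cp_m(x;y)E_{q_m1}$ only the identity permutation contributes, and the result is $E_{11}$. Hence $h(N)\ge n^2$.
\end{example}

Let $G=G_0\oplus G_1$ be the Grassmann algebra over $K$ on countably many generators. We grade the ordinary tensor product $A^+\otimes G$ by the parity in $G$. If $Z=\sum a_i\otimes g_i$ with $a_i\in A$ and all $g_i$ odd, then
\begin{equation}\label{eq.rosset}
Z^N=\sum_{i_1<\ldots<i_N}\St_N(a_{i_1},\ldots,a_{i_N})\otimes g_{i_1}\cdots g_{i_N}\,.
\end{equation}
So $Z^N=0$ if $A$ satisfies $\St_N=0$. The same holds if $G$ is replaced by $G[t]$, where $t$ is an even central indeterminate.

\subsection{Words and long cycles}
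Let $W_m$ be the set of words $\mathbf i=i_1\ldots i_{m-1}$ in which each of the letters $1,\ldots,m-1$ occurs exactly once. For a set $D$ of letters, put
\[
\sgn_D(\mathbf i)=(-1)^{\#\{k<l\ :\ i_k>i_l,\ i_k\in D,\ i_l\in D\}}\,.
\]
If $D$ consists of all letters, we write simply $\sgn(\mathbf i)$.

We multiply permutations from right to left and call the $m$-cycles in $S_m$ \emph{long}. We identify $\mathbf i\in W_m$ with the long cycle $(i_1\,\ldots\,i_{m-1}\ m)$. This is a bijection between $W_m$ and the long cycles. For $I\subset\{1,\ldots,m\}$, let $S_I\subset S_m$ be the subgroup fixing all letters outside $I$. The following fact is standard.

\begin{lemma}\label{lm.coset}
Let $\sigma$ be a long cycle and let $I\ne\varnothing$. Cut $\sigma$, regarded as a cyclic word, after each letter of $I$, so that it falls into $|I|$ non-empty arcs. The long cycles in the coset $\sigma S_I$ are exactly the $(|I|-1)!$ cyclic arrangements of these arcs.
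\end{lemma}
\begin{proof}
A permutation $\sigma\pi$ with $\pi\in S_I$ agrees with $\sigma$ outside $I$, and it maps the last letters of the arcs bijectively to the first letters. Each bijection arises from exactly one $\pi$. The result is a long cycle if and only if the arcs are joined into one circle.
\end{proof}

In particular, for a long cycle $\sigma$ and any three letters, exactly one of the two $3$-cycles $\pi$ on these letters makes $\sigma\pi$ long. We call such a pair $(\sigma,\pi)$ a \emph{move}. It changes a cyclic word $v_1v_2v_3$ into $v_1v_3v_2$. There are $\binom m3$ moves from each $\sigma$.

\subsection{Recollection of the Sergeev algebra}\label{subsec.ser}
Let $\Cl_m$ be the complex Clifford algebra with odd generators $\g_1,\ldots,\g_m$, where $\g_i^2=-1$ and $\g_i\g_j=-\g_j\g_i$ for $i\ne j$. The \emph{Sergeev algebra} is
\[
\Ser_m=\Cl_m\rtimes S_m\,,\qquad \sigma\g_i=\g_{\sigma(i)}\sigma\,,
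\]
where all permutations are even elements. It has the basis $\g_D\sigma$, with $\sigma\in S_m$ and $D\subset\{1,\ldots,m\}$. Here $\g_D$ is the product of the $\g_d$, $d\in D$, in increasing order. The \emph{basic module} is the space $\Cl_m$, on which the $\g_i$ act by left multiplication and $S_m$ acts by permuting the generators. Put
\[
t_{jk}=\frac{\g_j-\g_k}{\sqrt2}\,(j\,k)\,,\qquad J_k=\sum_{j<k}t_{jk}\,,\qquad \Omega=\sum_{k=1}^mJ_k^2\,.
\]
The $J_k$ are the odd Jucys--Murphy elements. Since $t_{jk}^2=1$, we have
\begin{equation}\label{eq.omega}
\Omega=\binom m2+\sum_{\pi}\tilde\pi\,,
\end{equation}
where the sum is over all $3$-cycles. Here a $3$-cycle is written uniquely as $\pi=(i\,k)(j\,k)$ with $i,j<k$, and $\tilde\pi=t_{ik}t_{jk}\in\Cl_m\,\pi$.

We quote the following results of Sergeev~\cite{Sergeev84,Sergeev99} and Nazarov~\cite{Nazarov}; see also~\cite{VS,WW}. A partition is \emph{strict} if its parts are distinct.
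\begin{itemize}
\item[(S1)] The superalgebra $\Ser_m$ is semisimple. Up to parity reversion, its irreducible supermodules $V^\nu$ are numbered by the strict partitions $\nu$ of $m$. The basic module is $V^{(m)}$.
\item[(S2)] The restriction of $V^\nu$ to $\Ser_{m-1}$ contains $V^\mu$ for every strict partition $\mu$ obtained from $\nu$ by removing one box.
\item[(S3)] The element $\Omega$ is central and acts on $V^\nu$ by the scalar
\[
\omega(\nu)=\sum_i\sum_{c=0}^{\nu_i-1}\frac{c(c+1)}2=\frac16\sum_i(\nu_i^3-\nu_i)\,.
\]
\end{itemize}
The last statement is the sum over $k$ of the formula $c(c+1)/2$ for the eigenvalue of $J_k^2$, where $c$ is the content of the box occupied by $k$ in a shifted standard tableau.

\section{Odd elements. Reduction to a problem on words}\label{sec.odd}

In this section $N\ge2$, and $A$ satisfies $\St_N=0$.

\subsection{A nil identity for elements of mixed parity}

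\begin{theorem}[``mixed nil identity'']\label{thm.mixed}
Let $X\in A\otimes G_1$. For arbitrary elements $w_1,\ldots,w_{N-1}$ of $A^+\otimes G$,
\begin{equation}\label{eq.mixed}
\sum_{\pi\in S_{N-1}}Xw_{\pi(1)}Xw_{\pi(2)}\cdots Xw_{\pi(N-1)}X=0\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $\eta_1,\ldots,\eta_{N-1}$ be the products of disjoint pairs of Grassmann generators that do not occur in $X$ or in the $w_i$. They are even and central, and they generate a nilpotent graded ideal. Hence $w=1+\sum\eta_iw_i$ is invertible. Write $w^{-1}=u_0+u_1$ with $u_0$ even and $u_1$ odd. Since $u_0\equiv1$ modulo that ideal, $u_0$ has an even inverse.

We shall invert $w^{-1}-tX$ in $(A^+\otimes G)[[t]]$ in two ways. The geometric series gives
\begin{equation}\label{eq.geom}
(w^{-1}-tX)^{-1}=\sum_{k\ge0}t^k(wX)^kw\,.
\end{equation}
On the other hand, write $u_0^{-1}u_1=\theta+Z_0$, where $\theta\in1\otimes G_1$ and $Z_0\in A\otimes G_1$. Then
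\[
w^{-1}-tX=u_0(1+\theta+Z)\,,\qquad Z=Z_0-t\,u_0^{-1}X\in A\otimes G_1[t]\,.
\]
By~\eqref{eq.rosset}, $Z^N=0$. Also $\theta^2=0$ and $\theta Z=-Z\theta$, so $(\theta+Z)^2=Z^2$. Therefore
\[
(w^{-1}-tX)^{-1}=(1-\theta-Z)(1+Z^2+Z^4+\ldots)\,u_0^{-1}\,.
\]
Every non-zero term here contains at most $N-1$ factors $Z$, so this is a polynomial in $t$ of degree at most $N-1$. Comparison with~\eqref{eq.geom} gives $(wX)^Nw=0$. Since $w$ is invertible, $X(wX)^{N-1}=0$. The coefficient of $\eta_1\cdots\eta_{N-1}$ in this equality is~\eqref{eq.mixed}.
\end{proof}

\begin{remark}\label{rem.easy}
Odd $w_i$ alone, i.e.\ essentially the case covered by Chang~\cite{Chang}, already give a weaker quadratic bound. The elements $wX$ with $w$ odd form an algebra satisfying $z^N=0$. By Razmyslov's theorem~\cite{Razmyslov}, all products of $N^2$ elements of such an algebra vanish, and this yields the Capelli identity of order $N^2$. We have not seen this deduction in print. It will not be used below.
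\end{remark}

\subsection{Reformulation as a linear system. Examples}
Call a function $F$ on $W_m$ \emph{$N$-admissible} if
\begin{equation}\label{eq.adm}
\sum_{\pi\in S_{N-1}}(\sgn_D\cdot F)\bigl(\alpha\,v_{\pi(1)}\ldots v_{\pi(N-1)}\,\beta\bigr)=0
\end{equation}
for every $D\subset\{1,\ldots,m-1\}$ and every factorization $\alpha\,v_1\ldots v_{N-1}\,\beta$ of a word in $W_m$. Here the $v_j$ are non-empty, while $\alpha$ and $\beta$ may be empty.

\begin{proposition}\label{prop.words}
If $A$ does not satisfy the Capelli identity of order $m\ge2$, then there is a non-zero $N$-admissible function $F\colon W_m\to\QQ$.
\end{proposition}
\begin{proof}
Choose $a_1,\ldots,a_m\in A$, elements $b_1,\ldots,b_{m-1}\in A^+$, and a linear function $\lambda\colon A^+\to K$ such that $\lambda(\Cp_m(a;b))\ne0$. Put
\[
F(\mathbf i)=\sgn(\mathbf i)\,\lambda\bigl(\Cp_m(a_1,\ldots,a_m;b_{i_1},\ldots,b_{i_{m-1}})\bigr)\,.
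\]
Then $F\neq0$. Fix $D$. Take distinct Grassmann generators $\theta_1,\ldots,\theta_m$, $\xi_1,\ldots,\xi_{m-1}$. Let $g_i=1$ for $i\in D$ and $g_i=\xi_i$ for $i\notin D$, and put
\[
X=\sum_{j=1}^ma_j\otimes\theta_j\,,\qquad w_i=b_i\otimes g_i\,,\qquad
P(\mathbf i)=Xw_{i_1}X\cdots w_{i_{m-1}}X\,.
\]
Permuting the $\theta_j$ among their places in a Grassmann monomial multiplies it by the sign of the permutation. Hence
\[
P(\mathbf i)=\Cp_m(a;b_{i_1},\ldots,b_{i_{m-1}})\otimes\theta_1g_{i_1}\theta_2\cdots g_{i_{m-1}}\theta_m\,.
\]
The element $z_i=g_i\theta_{i+1}$ is odd exactly when $i\in D$. By the same rule,
\begin{align*}
\theta_1g_{i_1}\theta_2\cdots g_{i_{m-1}}\theta_m
&=\sgn(\mathbf i)\,\theta_1z_{i_1}\cdots z_{i_{m-1}}\\
&=\sgn(\mathbf i)\sgn_D(\mathbf i)\,\theta_1z_1\cdots z_{m-1}\,.
\end{align*}
Thus $(\lambda\otimes\mathrm{id})P(\mathbf i)$ equals $\sgn_D(\mathbf i)F(\mathbf i)$ times a non-zero element of $G$ that does not depend on $\mathbf i$.

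For a non-empty word $v=j_1\ldots j_r$, put $w_v=w_{j_1}Xw_{j_2}\cdots Xw_{j_r}$. Then $P(\alpha\,v_{\pi(1)}\ldots v_{\pi(N-1)}\,\beta)$ is the product $Xw_{v_{\pi(1)}}X\cdots w_{v_{\pi(N-1)}}X$ multiplied on the left and on the right by factors independent of $\pi$. So~\eqref{eq.mixed} gives~\eqref{eq.adm}. Finally, the system~\eqref{eq.adm} has integer coefficients. Having a non-zero solution over $K$, it has one over $\QQ$.
\end{proof}

\begin{example}[$N=3$, $m=3$]\label{ex.three}
The sets $D=\varnothing$ and $D=\{1,2\}$ give
\[
F(12)+F(21)=0\,,\qquad F(12)-F(21)=0\,.
\]
Hence $F=0$, and $\St_3=0$ implies the Capelli identity of order $3$. Neither choice of $D$ would suffice alone.
\end{example}

\begin{example}[$N=4$, $m=4$]\label{ex.four}
The system says that $F$ is orthogonal to all the functions $\sgn_D$ on the six words. Its solutions are the functions that are unchanged by reversal of a word and satisfy $F(123)+F(132)+F(213)=0$. They form a two-dimensional space. Non-zero solutions must exist here, because $M_2(K)$ satisfies $\St_4=0$ but not $\Cp_4=0$.
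\end{example}

\section{Admissible functions. General case}\label{sec.general}

\subsection{An odd trace supported on long cycles}
We shall now obtain all the signs $\sgn_D$ from a single linear function on $\Ser_m$. Define odd operators on the basic module by
\[
R_j(v)=(-1)^{\tilde v}\,v\g_j\,,\qquad R=R_1+\ldots+R_m\,,
\]
where $\tilde v$ is the parity of $v$. The $R_j$ anticommute with left multiplication by every $\g_i$, and
\[
R_j^2=1\,,\qquad R_iR_j=-R_jR_i\ \ (i\ne j)\,,\qquad \sigma R_j=R_{\sigma(j)}\sigma\,.
\]
In particular, $R$ supercommutes with $\Ser_m$. For $a\in\Ser_m$, put
\begin{equation}\label{eq.otr}
\otr(a)=-\frac1{2m}\,\str_{\Cl_m}(aR)\,.
\end{equation}

\begin{lemma}\label{lm.otr}
We have $\otr(ab)=\otr(ba)$ for all $a,b$. If $|D|$ is odd and $\sigma$ is the long cycle corresponding to $\mathbf i\in W_m$, then
\begin{equation}\label{eq.otrval}
\otr(\g_D\sigma)=\sgn_{D\setminus\{m\}}(\mathbf i)\,.
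\end{equation}
In all other cases, $\otr(\g_D\sigma)=0$.
\end{lemma}
\begin{proof}
Since $R$ is odd, $\otr$ vanishes on even elements. Since $R$ supercommutes with $\Ser_m$, we have $\otr(ab)=(-1)^{\tilde a\tilde b}\otr(ba)$ for homogeneous $a,b$. The sign is $+1$ whenever $ab$ is odd. This proves the first claim. From now on, $|D|$ is odd.

Suppose that $\sigma$ is not long. For a given $j$, choose a cycle $C$ of $\sigma$ not containing $j$. The odd operator $R_C=\sum_{i\in C}R_i$ is invertible, because $R_C^2=|C|$. It commutes with $\sigma$ and anticommutes with both $\g_D$ and $R_j$. So it commutes with the even operator $\g_D\sigma R_j$. An even operator commuting with an invertible odd operator has supertrace zero. Summing over $j$, we get $\otr(\g_D\sigma)=0$.

Now let $\sigma$ be long. Conjugation by $\sigma$ shows that $\otr(\g_i\sigma)$ does not depend on $i$. Put $\g=\g_1+\ldots+\g_m$, so that $\g^2=-m$. Let $U$ be the space of linear combinations of the $\g_i$ whose coefficients have sum zero, and let $\Cl(U)$ be the subalgebra it generates. Then
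\[
\Cl_m=\Cl(U)\oplus\g\,\Cl(U)\,.
\]
As $\g$ anticommutes with $U$, the operator $\g R$ acts by $-m$ on the first summand and by $m$ on the second. As a graded $S_m$-module, $\Cl(U)$ is the exterior algebra of $U$, and the second summand is its copy with reversed parity. Hence
\[
\str(\g\sigma R)=-2m\,\det(1-\sigma|_U)=-2m\prod_{\zeta^m=1,\ \zeta\ne1}(1-\zeta)=-2m^2\,.
\]
It follows that $\otr(\g_i\sigma)=1$.

Finally, list the elements of $D$ as $d_1,\ldots,d_k$ in the order in which they occur in $i_1\ldots i_{m-1}m$. We claim that $\otr(\g_{d_1}\cdots\g_{d_k}\sigma)=1$. This has been proved for $k=1$. For $k\ge3$, put $z=\g_{d_2}\cdots\g_{d_k}$. The trace property gives
\[
\otr(\g_jz\sigma)=\otr(z\sigma\g_j)=\otr(z\g_{\sigma(j)}\sigma)\,.
\]
If $\sigma(j)\notin\{d_2,\ldots,d_k\}$, then $z\g_{\sigma(j)}=\g_{\sigma(j)}z$, because $z$ is even. So, starting from $j=d_1$, we can advance $j$ along the cycle until $\sigma(j)=d_2$. At this step we obtain $z\g_{d_2}=\g_{d_3}\cdots\g_{d_k}$, and the claim follows by induction. Putting the factors in increasing order gives~\eqref{eq.otrval}. The letter $m$ is last and largest, so it creates no inversions.
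\end{proof}

\subsection{Admissible functions and strict partitions}
For a long cycle $\sigma$, let $\otr_\sigma$ be the linear function on $\Ser_m$ that agrees with $\otr$ on $\Cl_m\sigma$ and vanishes on $\Cl_m\tau$ for $\tau\ne\sigma$. To a real function $F$ on $W_m$ we attach
\[
\varphi_F=\sum_{\sigma\text{ long}}F(\sigma)\,\otr_\sigma\in\Ser_m^*\,.
\]
By Lemma~\ref{lm.otr}, $\varphi_F\ne0$ if $F\ne0$, and the constant function $1$ gives $\varphi_1=\otr$. The algebra $\Ser_m$ acts on $\Ser_m^*$ by $(b\varphi)(a)=\varphi(ab)$.

\begin{proposition}\label{prop.support}
If $F$ is $N$-admissible, then $\varphi_F$ is a sum of eigenvectors of $\Omega$ with eigenvalues $\omega(\nu)$, where $\nu$ runs over the strict partitions of $m$ with $\nu_1\le N-1$.
\end{proposition}
\begin{proof}
If $m<N$, the condition on $\nu$ is empty, and the claim follows from (S1) and (S3). Let $m\ge N$. Put $e_I=\sum_{\pi\in S_I}\pi$ and $e=e_{\{1,\ldots,N\}}$. Let $\mathcal J$ be the two-sided ideal generated by $e$.

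We first show that $\varphi_F$ vanishes on $\mathcal J$. Multiplication by $\g_j$ on either side preserves each space $\Cl_m\sigma$, so Lemma~\ref{lm.otr} gives $\varphi_F(a\g_j)=\varphi_F(\g_ja)$. Also, for $\tau\in S_m$ we have $e\tau=\tau e_I$ for some $I$ with $|I|=N$. Therefore it is enough to prove that $\varphi_F(\g_D\sigma e_I)=0$ whenever $|I|=N$.

This is clear if $|D|$ is even or if $\sigma S_I$ contains no long cycle. Otherwise we may assume that $\sigma$ is long and apply Lemma~\ref{lm.coset}. Write the arc containing $m$ as $\beta\,m\,\alpha$, and call the other arcs $v_1,\ldots,v_{N-1}$. The long cycles in $\sigma S_I$ correspond to the words $\alpha\,v_{\pi(1)}\ldots v_{\pi(N-1)}\,\beta$. By~\eqref{eq.otrval}, $\varphi_F(\g_D\sigma e_I)$ is the left-hand side of~\eqref{eq.adm} for the set $D\setminus\{m\}$. So it is zero.

Thus $\varphi_F\in(\Ser_m/\mathcal J)^*$. On this space the central element $\Omega$ acts as the transpose of its action on $\Ser_m/\mathcal J$. By (S1), that quotient is a direct sum of modules $V^\nu$ annihilated by $e$. Suppose that $\nu_1\ge N$. Then $(N)$ is reached from $\nu$ through strict partitions by repeatedly removing the last box of the last row. By (S2), the restriction of $V^\nu$ to $\Ser_N$ contains the basic module $\Cl_N$, in which $e\cdot1=N!\ne0$. So such $\nu$ do not occur. It remains to apply (S3).
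\end{proof}

The parts of such a $\nu$ are distinct elements of $\{1,\ldots,N-1\}$. Together with Proposition~\ref{prop.words}, this already gives $h(N)\le\binom N2$. To go further, we shall use once more that $\varphi_F$ is supported on the long cycles.

\subsection{Estimate of the central element}
Introduce the Hermitian product
\[
\langle\varphi,\psi\rangle=2^{1-m}\sum_{D,\sigma}\varphi(\g_D\sigma)\,\overline{\psi(\g_D\sigma)}
\]
on $\Ser_m^*$. By Lemma~\ref{lm.otr}, the functions $\otr_\sigma$ are orthonormal. Hence
\[
\langle\varphi_F,\varphi_F\rangle=\|F\|^2:=\sum_\sigma F(\sigma)^2\,.
\]
Right multiplication by a permutation or by $\g_j$ permutes the basis of $\Ser_m$ up to signs, so these elements act by unitary operators. Since $\g_j^2=-1$, the operator $\g_j$ is skew-adjoint. Then $(\g_j-\g_k)/\sqrt2$ is skew-adjoint with square $-1$, hence unitary. So all the $t_{jk}$ and all the $\tilde\pi$ act by unitary operators.

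\begin{lemma}\label{lm.form}
For every real function $F$ on $W_m$,
\[
\langle\Omega\varphi_F,\varphi_F\rangle=\binom m2\|F\|^2+Q(F)\,,\qquad
Q(F):=\sum_{\text{\rm moves }(\sigma,\pi)}F(\sigma)F(\sigma\pi)\,.
\]
\end{lemma}
\begin{proof}
The function $\tilde\pi\otr_\tau$ is supported on $\Cl_m\tau\pi^{-1}$. By~\eqref{eq.omega},
\[
\langle\Omega\varphi_F,\varphi_F\rangle=\binom m2\|F\|^2+\sum_{\text{moves }(\sigma,\pi)}a(\sigma,\pi)\,F(\sigma)F(\sigma\pi)\,,
\]
where $a(\sigma,\pi)=\langle\tilde\pi\otr_{\sigma\pi},\otr_\sigma\rangle$. Unitarity gives $|a(\sigma,\pi)|\le1$.

Now take $F=1$. The function $\varphi_1=\otr$ is defined by the basic module, so it is an eigenvector of $\Omega$ with eigenvalue
\[
\omega((m))=\frac{m^3-m}6=\binom m2+\binom m3\,.
\]
Hence the sum of all the $a(\sigma,\pi)$ is $(m-1)!\binom m3$, which is exactly the number of moves. This forces $a(\sigma,\pi)=1$ for every move.
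\end{proof}

The form $Q$ is the adjacency form of a graph on the long cycles. We estimate it from below by the familiar device of covering the edges of a graph by cliques.

\begin{lemma}\label{lm.clique}
If $m\ge4$, then $Q(F)\ge-\frac14\,m(m-2)\,\|F\|^2$.
\end{lemma}
\begin{proof}
Each move involves three arcs. For $1\le b\le m-2$, let $Q_b(F)$ be the sum of $F(\sigma)F(\sigma\pi)$ over all moves, each counted as many times as it has arcs of length $b$.

Choose a linear word $v$ on $b$ distinct letters of $\{1,\ldots,m\}$ and a cyclic word $u$ on the remaining letters. Inserting $v$ as a block into each of the $m-b$ gaps of $u$ gives a set $\mathcal K(v,u)$ of $m-b$ long cycles. We claim that
\begin{equation}\label{eq.squares}
\sum_{v,u}\Bigl(\,\sum_{\sigma\in\mathcal K(v,u)}F(\sigma)\Bigr)^2=m\,\|F\|^2+Q_b(F)\,.
\end{equation}
Indeed, each long cycle has $m$ arcs of length $b$, which accounts for the diagonal terms. An off-diagonal term is specified by $\sigma$, an arc $v$ of length $b$, and a different gap for $v$. That gap cuts the complement of $v$ into two non-empty arcs. So these data are the same as a move from $\sigma$ with a marked arc of length $b$. This proves~\eqref{eq.squares}, whence $Q_b(F)\ge-m\|F\|^2$.

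The lengths $b_1,b_2,b_3$ of the arcs of a move have sum $m$, so
\[
(m-2-b_1)+(m-2-b_2)+(m-2-b_3)=2(m-3)\,.
\]
Therefore
\[
2(m-3)\,Q(F)=\sum_{b=1}^{m-2}(m-2-b)\,Q_b(F)\ge-m\,\frac{(m-2)(m-3)}2\,\|F\|^2\,.
\]
Division by $2(m-3)$ completes the proof.
\end{proof}

\subsection{Proof of the bound}

\begin{proposition}\label{prop.bound}
If $m\ge4$ and there is a non-zero real $N$-admissible function on $W_m$, then $5m\le2(N^2-N-1)$.
\end{proposition}
\begin{proof}
Let $F$ be such a function. By Lemmas~\ref{lm.form} and~\ref{lm.clique},
\[
\langle\Omega\varphi_F,\varphi_F\rangle\ge\Bigl(\frac{m(m-1)}2-\frac{m(m-2)}4\Bigr)\|F\|^2=\frac{m^2}4\,\langle\varphi_F,\varphi_F\rangle\,.
\]
The $t_{jk}$ are unitary involutions, so $\Omega$ is self-adjoint. By Proposition~\ref{prop.support}, there is a strict partition $\nu$ of $m$ with $\nu_1\le N-1$ and
\begin{equation}\label{eq.lowomega}
\omega(\nu)\ge\frac{m^2}4\,.
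\end{equation}

For distinct positive integers $\mu_j$, one has $\sum\mu_j^3\ge(\sum\mu_j)^2$. This follows by induction: if $a$ is the largest of them and $s$ is the sum of the others, then $s\le a(a-1)/2$, so $a^3\ge a^2+2as$. Apply this to the elements of $\{1,\ldots,N-1\}$ that are not parts of $\nu$. Their sum is $T-m$, where $T=\binom N2$. Since $1^3+\ldots+(N-1)^3=T^2$, we get
\[
6\,\omega(\nu)=\sum_i\nu_i^3-m\le T^2-(T-m)^2-m=m(2T-m-1)\,.
\]
With~\eqref{eq.lowomega}, this gives $3m\le2(2T-m-1)$, i.e.\ $5m\le4T-2=2(N^2-N-1)$.
\end{proof}

In Example~\ref{ex.four}, the only possible partition is $\nu=(3,1)$. It has $\omega(\nu)=4$, so there~\eqref{eq.lowomega} is an equality.

\begin{theorem}[``quadratic form of Kemer's theorem'']\label{thm.main}
Let $N\ge3$. An associative algebra over a field of characteristic zero that satisfies $\St_N=0$ satisfies the Capelli identity of every order
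\[
m>\tfrac25\,(N^2-N-1)\,.
\]
On the other hand, the Capelli identity of order $\lfloor N/2\rfloor^2$ does not follow from $\St_N=0$.
\end{theorem}
\begin{proof}
For $N=3$ the condition is $m\ge3$, and this is Example~\ref{ex.three}. For $N\ge4$ the condition implies $m\ge5$. If the Capelli identity of order $m$ failed, Propositions~\ref{prop.words} and~\ref{prop.bound} would give $5m\le2(N^2-N-1)$, a contradiction. The last statement is Example~\ref{ex.matr}.
\end{proof}

By Regev's theorem~\cite{Regev}, an algebra of characteristic zero satisfies the Capelli identity of order $k+1$ if and only if all Young diagrams occurring in its cocharacters have at most $k$ rows. So we have the following.

\begin{corollary}
For $N\ge3$, the greatest number of rows of a diagram in the cocharacters of the variety defined by $\St_N=0$ lies between $\lfloor N/2\rfloor^2$ and $\frac25(N^2-N-1)$. \qed
\end{corollary}

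\section{Discussion. Connection with Kuzmin's conjecture}\label{sec.disc}

\subsection{What has been obtained}
Theorem~\ref{thm.main} says that, up to a constant factor, no algebra with the standard identity of degree $2n$ needs a longer Capelli identity than $M_n$ does. For $N=4$ the two bounds meet and give $h(4)=4$. For $N=3$ the upper bound $2$ is attained by the span of $E_{11}$ and $E_{12}$. We claim no novelty for these two small cases. For $N=6$ we obtain $9\le h(6)\le11$.

We have not decided whether $h(2n)=n^2$ for all $n$, i.e.\ whether the Capelli identity of $M_n$ is a formal consequence of the Amitsur--Levitzki identity.

\subsection{Nil algebras}
The same linear system governs a ``Grassmann version'' of the Nagata--Higman theorem. Let $B$ be an algebra of characteristic zero such that \emph{all} elements of $B\otimes G$, of whatever parity, satisfy $x^n=0$, where $n\ge2$. For $b_i\in B$ and a linear function $\lambda$ on $B$, the function $F(\mathbf i)=\lambda(b_{i_1}\cdots b_{i_{m-1}})$ is $(n+1)$-admissible. To see this, multiply the $b_i$ with $i\in D$ by distinct Grassmann generators and linearize $x^n=0$. Hence Example~\ref{ex.three} and Proposition~\ref{prop.bound} give
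\[
B^d=0\qquad\text{for}\quad d=\bigl\lfloor\tfrac25(n^2+n-1)\bigr\rfloor\,.
\]

If only $B$ itself satisfies $x^n=0$, then just the equations with $D=\varnothing$ remain. In that case Razmyslov~\cite{Razmyslov} proved $B^{n^2}=0$, and Kuzmin~\cite{Kuzmin} conjectured that the true exponent is $n(n+1)/2$. In both problems, counting the boxes of the available diagrams gives asymptotically twice the value shown by the known examples: $n^2$ against $n^2/2$ there, and $N^2/2$ against $N^2/4$ here. Lemma~\ref{lm.clique} removes part of this factor in our problem. To prove $h(2n)=n^2$, it would suffice to show that there are no non-zero $2n$-admissible functions on $W_{n^2+1}$.

\end{document}
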